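# Every 4k-connected tournament is k-linked

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $4k$-connected semicomplete digraph, and hence every $4k$-connected tournament, is $k$-linked. No degree condition is needed. The best previous bound for tournaments was $21k-14$. We also show that, for $1\le t\le k$, every $(2k+t)$-connected semicomplete digraph with minimum out-degree at least $4k^2/t+40k$ is $k$-linked. The order $k^2/t$ is best possible, even for tournaments, whenever $k\ge 8t+8$.

## 1. Introduction

A digraph is *semicomplete* if any two vertices are joined by at least one arc, and a *tournament* if they are joined by exactly one. It is *$m$-connected* if it has more than $m$ vertices and stays strongly connected after the deletion of any set of fewer than $m$ vertices. It is *$k$-linked* if, for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$, there are vertex-disjoint directed paths $P_1,\dots,P_k$ with $P_i$ going from $x_i$ to $y_i$. We call such paths a *linkage*, and we write $\delta^+$ for the minimum out-degree.

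### Previous results

Let $g(k)$ be the least integer such that every $g(k)$-connected tournament is $k$-linked. Thomassen [8] proved that $g(k)$ exists. Kühn, Lapinskas, Osthus and Patel [4] proved $g(k)=O(k\log k)$, Pokrovskiy [6] proved $g(k)\le 452k$, and Meng, Rolek, Wang and Yu [5] proved $g(k)\le 40k-31$. Girão and Snyder [3] showed that connectivity $4k$ suffices if $\delta^+$ is very large. Girão, Popielarz and Snyder [2] showed that connectivity $2k+1$ suffices if $\delta^+\ge Ck^{31}$.

To our knowledge, the first three rows below are the strongest sufficient conditions previously known.

| Source | Class | Connectivity | Minimum out-degree |
|---|---|---|---|
| Chen, Hou, Yu, Zhou [1] | tournaments | $\lceil 12.5k-6\rceil$ | $21k-14$ |
| Zhou, Bang-Jensen, Yan [9] | semicomplete | $3k$ | $22k$ |
| Zhou, Yan [11] | semicomplete | $2k+1$ | $7k^2+36k$ |
| **Theorem 1** | semicomplete | $4k$ | no condition |
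| **Theorem 2** | semicomplete | $2k+t$ | $4k^2/t+40k$ |
| **Theorem 2** | semicomplete | $3k$ | $21k$ |

In particular, the best upper bound on $g(k)$ was $21k-14$, from [1]. In the other direction, $g(k)\ge 2.5k$ for even $k\ge6$ [2]. Zhou and Yan showed that no degree condition depending only on $k$ suffices at connectivity $2k$ [10]. They also showed that $\delta^+\ge (k^2+11k)/26$ does not suffice at connectivity $2k+1$ when $k\ge42$ [11].

### New results

**Theorem 1.** *Every $4k$-connected semicomplete digraph is $k$-linked. In particular, $g(k)\le 4k$.*

This lowers the connectivity in the main theorem of [1] from $\lceil12.5k-6\rceil$ to $4k$ and removes its degree condition.

For semicomplete digraphs, the constant $4$ cannot be replaced by a constant below $3$. For $k\ge2$, take the complete digraph on $3k-1$ vertices and delete $k$ disjoint arcs $x_iy_i$. The result is $(3k-3)$-connected, but a linkage would need $3k$ vertices. This adapts a standard undirected example; see [2].

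Our other two results concern smaller connectivity.

**Theorem 2.** *Let $1\le t\le k$. Every $(2k+t)$-connected semicomplete digraph with $\delta^+\ge 4k^2/t+40k$ is $k$-linked. For $t=k$, the condition $\delta^+\ge21k$ suffices.*

Thus, for every $\varepsilon\in(0,1]$, connectivity $(2+\varepsilon)k$ and out-degree $(4/\varepsilon+40)k$ force a semicomplete digraph to be $k$-linked. Previously, linear out-degree was known to suffice only from connectivity $3k$ onwards.

**Theorem 3.** *For $t\ge1$ and $k\ge 8t+8$, there are arbitrarily large $(2k+t)$-connected tournaments that are not $k$-linked and satisfy*
$$\delta^+\ \ge\ \Big\lceil \frac k2\Big\rceil\Big\lfloor\frac{\lfloor k/2\rfloor-4}{t}\Big\rfloor=\frac{k^2}{4t}-O(k).$$

So the out-degree threshold at connectivity $2k+t$ is $\Theta(k^2/t)$ throughout this range. For $t=1$, the leading constants $1/26$ and $7$ of [11] improve to $1/4$ and $4$.

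## 2. Tools

Paths are directed, and "disjoint" means vertex-disjoint. The length $\ell(P)$ of a path $P$ is its number of arcs. A vertex $u$ *dominates* $v$ if $uv$ is an arc. An *$A$–$B$ path* meets $A$ exactly in its first vertex and $B$ exactly in its last.

By Menger's theorem, the maximum number of disjoint $A$–$B$ paths equals the minimum size of a vertex set meeting all $A$–$B$ paths. In particular, an $m$-connected digraph has $m$ disjoint $A$–$B$ paths whenever $|A|,|B|\ge m$.

We also use minimum-cost flow duality. Let $A,B$ be disjoint vertex sets in a strongly connected digraph $G$, with $A\neq\emptyset$, and let $\lambda$ be a positive integer. The *$\lambda$-value* of a family $\mathcal P$ of disjoint $A$–$B$ paths is $\sum_{P\in\mathcal P}(\lambda-\ell(P))$. A *$\lambda$-cover* is a function $w:V(G)\to\mathbb Z_{\ge0}$ such that
$$\ell(P)+w(P)\ge\lambda\quad\text{for every $A$–$B$ path }P.$$
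Here $w(P)$ is the total weight of the vertices of $P$. We write $|w|$ for the total weight of $V(G)$.

**Lemma 4.**

(a) *The maximum $\lambda$-value equals the minimum of $|w|$ over all $\lambda$-covers.*

(b) *The minimum total length $f(j)$ of $j$ disjoint $A$–$B$ paths is a convex function of $j$.*

Both parts are instances of the integrality and duality theorems for minimum-cost flows [7, Chapter 12], applied to the following network. Delete the arcs entering $A$ or leaving $B$. Split each vertex into an arc of capacity $1$ and cost $0$, and give the original arcs infinite capacity and cost $1$. Attach a source to $A$ and a sink to $B$. For (a), add a return arc of cost $-\lambda$; the dual variables of the unit capacities form the cover. Part (b) is the convexity of the minimum cost as a function of the flow value.

We record three consequences. Let $\mathcal P$ and $w$ be optimal in (a). Summing the cover inequalities over $\mathcal P$ gives:

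**(D1)** $w$ vanishes outside $V(\mathcal P)$, and $\ell(P)+w(P)=\lambda$ for each $P\in\mathcal P$.

Define the *levels* of a vertex $v$ by
$$\beta(v)=\min\{\ell(P)+w(P): P\text{ is a path from a vertex of $A$ to }v\},\qquad \alpha(v)=\beta(v)-w(v).$$
Directly from the definitions:

**(D2)** $\alpha=0$ on $A$, $\beta\ge\lambda$ on $B$, and $\alpha(v)\le\beta(u)+1$ for every arc $uv$.

By (D1), these inequalities are tight along each $P\in\mathcal P$. Hence:

**(D3)** $\alpha(v)=\beta(u)+1$ for every arc $uv$ of a path $P\in\mathcal P$. In particular, the integer intervals $[\alpha(v),\beta(v)]$ for $v\in V(P)$ are consecutive and disjoint.

## 3. Proof of Theorem 1

If no arc goes from a set $L$ to a disjoint set $R$, then every vertex of $R$ dominates every vertex of $L$. It then suffices to route the $x_i$ to $R$, and $L$ to the $y_i$, disjointly and in any order. The idea of absorbing an unknown permutation in a small structure is taken from [4, 6]. The new ingredient is an extremal choice of $R$ that makes both routings possible at once.

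We use induction on $k$, the case $k=1$ being trivial. Let $D$ be a $4k$-connected semicomplete digraph, and suppose that $x_1,\dots,x_k,y_1,\dots,y_k$ have no linkage. Put
$$X=\{x_1,\dots,x_k\},\qquad Y=\{y_1,\dots,y_k\},\qquad H=V(D)\setminus(X\cup Y).$$
For $X'\subseteq X$, let $N(X')$ be the set of vertices of $H$ with an in-neighbour in $X'$.

### Setup

There is no path from $x_1$ to $y_1$ with at most four vertices and interior in $H$. Otherwise we could delete it and apply induction. So the out-neighbours of $x_1$ in $H$ and the in-neighbours of $y_1$ in $H$ form two disjoint sets, with no arc from the first to the second. Both have size at least $2k$, so $|H|\ge4k$.

We have
$$|N(X')|\ge 2k+|X'|\qquad\text{for all nonempty }X'\subseteq X. \tag{1}$$
This is clear if $N(X')=H$. Otherwise $N(X')\cup Y\cup(X\setminus X')$ separates $X'$ from the rest of $H$, so it has size at least $4k$.

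A *gap* is a pair $(L,R)$ of disjoint subsets of $H$, each of size at least $k$, with no arc from $L$ to $R$. Let $\rho$ be the largest size of either side of any gap. We have just seen that $\rho\ge2k$. Reversing all arcs and exchanging each $x_i$ with $y_i$ exchanges the two sides of every gap. We may therefore assume that some gap $(L,R)$ has $|R|=\rho$.

For $R\subseteq H$, let $L(R)$ be the set of vertices of $H\setminus R$ with no out-neighbour in $R$. Call $R$ *admissible* if $|L(R)|\ge k$. The largest admissible sets have size $\rho$, and subsets of admissible sets are admissible. Note that an $X$–$R$ path of length at most $2$ avoids $L(R)$.

**Claim 1.** *Let $R$ be admissible, and let $L_0\subseteq L(R)$ have size $k$. Then any $k$ disjoint $X$–$R$ paths in $D-Y-L_0$ have total length greater than $2k$.*

*Proof.* Otherwise the paths have at most $3k$ vertices. Deleting them leaves a $k$-connected digraph, which has $k$ disjoint $L_0$–$Y$ paths. For each $i$, the last vertex of the path from $x_i$ dominates the first vertex of the path to $y_i$. This gives a linkage. ∎

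### Step 1: a largest admissible set has a cheap cover

Let $\mu(R)$ be the maximum $3$-value of a family of disjoint $X$–$R$ paths in $D-Y$. A *cover of $R$* will mean a $3$-cover for the $X$–$R$ paths in $D-Y$. By Lemma 4(a), the minimum weight of a cover of $R$ is $\mu(R)$. Only paths of length $1$ or $2$ matter in these definitions.

**Claim 2.** *If $R$ is admissible and $|R|=\rho$, then $\mu(R)<k$.*

*Proof.* Fix $L_0\subseteq L(R)$ of size $k$. The digraph $G=D-Y-L_0$ is $2k$-connected. For $0\le j\le k$, let $f(j)$ be the minimum total length of $j$ disjoint $X$–$R$ paths in $G$. We first show that $f(k)-f(k-1)\le3$.

Suppose not. Then some family $\mathcal P$ of maximum $4$-value in $G$ has at most $k-1$ paths. Take a minimum $4$-cover, with levels $\alpha,\beta$. Choose $x\in X$ and $r\in R$ outside $V(\mathcal P)$. By (D1) and (D2), $\beta(x)=0$ and $\alpha(r)\ge4$.

For $j\in\{1,3\}$, let $S_j=\{v:\alpha(v)\le j\le\beta(v)\}$. This set contains neither $x$ nor $r$. On any path from $x$ to $r$, the first vertex with $\beta\ge j$ lies in $S_j$, by (D2). Hence $|S_j|\ge2k$.

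By (D3), each path of $\mathcal P$ contains at most one vertex of $S_j$. So $F_j=S_j\setminus V(\mathcal P)$ has at least $k+1$ vertices. They satisfy $\alpha=\beta=j$, and so they lie in $H\setminus R$.

Let $R'=(R\setminus V(\mathcal P))\cup F_3$. Every vertex of $R'$ has $\alpha\ge3$, so $F_1\subseteq L(R')$ by (D2). Thus $R'$ is admissible. But $|R'|\ge\rho-(k-1)+(k+1)>\rho$, a contradiction.

By convexity, all increments of $f$ are therefore at most $3$. With Claim 1, this gives
$$3j-f(j)\le 3k-f(k)<k\qquad(0\le j\le k).$$
Since $X$–$R$ paths of length at most $2$ avoid $L_0$, it follows that $\mu(R)<k$. ∎

### Step 2: the extremal choice

Choose an admissible set $R$ and a cover $w$ of $R$ so that
$$|R|-|w|\ \text{ is maximum and, subject to this, }|R|\text{ is minimum.} \tag{2}$$
Then $w$ is a minimum cover of $R$, and Claim 2 gives
$$|R|\ge|R|-|w|>\rho-k\ge k. \tag{3}$$
Put $L=L(R)$.

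*The cover $w$ vanishes on $R$.* Suppose that $w(r)>0$ for some $r\in R$. Remove $r$ from $R$ and lower $w(r)$ by one. The only $X$–$(R\setminus\{r\})$ paths of length at most $2$ that contain $r$ have the form $xrr'$. For such a path we had $w(x)+w(r)\ge2$, so its new weight is at least $1$. We therefore obtain a cover of $R\setminus\{r\}$, contradicting (2).

Let $\mathcal P$ attain $\mu(R)$ and consist of paths of length at most $2$. By (D1), all the weight lies on $\mathcal P$. A path of length $1$ has weight $2$, on its first vertex. A path of length $2$ has weight $1$, on its first or its middle vertex. Put
$$X_j=\{x\in X:w(x)=j\}\quad(j=0,1,2),\qquad Z=\{v\in H:w(v)=1\}.$$
Then $\mathcal P$ consists of:

- a path of length $1$ from each vertex of $X_2$;
- a path of length $2$ from each vertex of $X_1$, whose middle vertices form a set $M$;
- $|Z|$ paths of length $2$ that start in $X_0$, whose middle vertices form $Z$.

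Let $d=k-|\mathcal P|=|X_0|-|Z|$. By Claim 1, $d\ge1$.

Since $w$ is a cover, no arc goes from $X_0\cup X_1$ to $R$, and
$$N(X_0)\subseteq L\cup Z. \tag{4}$$
By (1) and (4), $|L|\ge2k+d$. By (3), $(L,R)$ is a gap, so $\rho\ge|L|$. Using (3) again, we obtain
$$|L|\ge 2k+d\ge k+2d,\qquad |R|>k+d. \tag{5}$$

### Step 3: paths to Y and spare paths to R

The set $X\cup V(\mathcal P)$ has at most $k+2(k-d)$ vertices and avoids $L$. Deleting it leaves a $(k+2d)$-connected digraph. By (5), we can choose $R_0\subseteq R\setminus V(\mathcal P)$ of size $2d$, and this digraph has $k+2d$ disjoint $L$–$(Y\cup R_0)$ paths.

Let $Q_i$ be the path ending at $y_i$, and let $I\subseteq L$ be the set of first vertices of $Q_1,\dots,Q_k$. Call the other $2d$ paths *spare*. As no arc goes from $L$ to $R$, the second vertex of each spare path lies in $H\setminus(L\cup R)$. Let $S$ consist of these $2d$ second vertices together with $M\cup Z$. Writing $X^*=X_0\cup X_1$, we have
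$$|S|=2d+|X_1|+|Z|=|X^*|+d. \tag{6}$$

Let $D^*$ be the subdigraph induced by $X^*\cup(L\setminus I)\cup S$. Suppose that it has $|X^*|$ disjoint $X^*$–$S$ paths. Continue each of them to $R$ along the spare path, or the path of $\mathcal P$, that contains its last vertex. Add the paths of $\mathcal P$ that start in $X_2$. We get $k$ disjoint paths from $X$ to vertices of $R$, all disjoint from $Q_1,\dots,Q_k$. Every vertex of $R$ dominates every vertex of $I$, so we have a linkage, a contradiction.

By Menger's theorem, some set $K\subseteq V(D^*)$ with $|K|<|X^*|$ therefore meets every $X^*$–$S$ path in $D^*$.

### Step 4: improving the extremal choice

Put $R'=R\cup(S\setminus K)$. We show that $R'$ contradicts (2).

*The set $R'$ is admissible.* The set $K$ meets each of the $|X_1|$ disjoint arcs of $\mathcal P$ from $X_1$ to $M$. Hence $|K\cap(X_0\cup Z\cup L)|<|X_0|$. With $X'=X_0\setminus K$, this says
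$$|K\cap(Z\cup L)|<|X'|.$$
In particular, $X'\ne\emptyset$.

Let $L'=(N(X')\cap L)\setminus(I\cup K)$. By the choice of $K$, we have $N(X')\cap Z\subseteq K$. So (1) and (4) give
$$|L'|\ge 2k+|X'|-|I|-|K\cap(Z\cup L)|>k.$$
An arc from $L'$ to $S\setminus K$ would give an $X^*$–$S$ path in $D^*$ avoiding $K$. Also, no arc goes from $L'\subseteq L$ to $R$. Thus $L'\subseteq L(R')$, and $R'$ is admissible.

*The set $R'$ has a cheap cover.* Let $w'$ be $2$ on $X_2\cup(K\cap X)$, be $1$ on the rest of $X$, and be $0$ on $H$. Every $X$–$R'$ path has $w'$-weight at least $1$. No arc goes from $X^*\setminus K$ to $R'$, so every $X$–$R'$ path of length $1$ has $w'$-weight $2$. Hence $w'$ is a cover of $R'$. We have
$$|w'|=k+|X_2|+|K\cap X|,\qquad |w|=2|X_2|+|X_1|+|Z|=k+|X_2|-d.$$
By (6) and $|K|<|X^*|$,
$$|R'|-|R|=|X^*|+d-|K\cap S|>d+|K\cap X|=|w'|-|w|.$$
This contradicts (2) and proves Theorem 1. ∎

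## 4. Proof of Theorem 2

### 4.1 Reserving k vertices with t spare paths

The main new step is the following lemma. Using one extra path to release vertices from a path system is an idea from [2, 11]. The levels of Section 2 allow us to use $t$ extra paths simultaneously.

**Lemma 5.** *Let $1\le t\le k$, and let $G$ be a $(k+t)$-connected semicomplete digraph. Let $U,Y$ be disjoint vertex sets with $|U|\ge k+t$ and $|Y|=k$. Let $A_1,\dots,A_p\subseteq V(G)\setminus(U\cup Y)$, where $p\le k$ and each $|A_i|\ge4k^2/t+20k$. Then there are distinct vertices $w_i\in A_i$ such that $G-\{w_1,\dots,w_p\}$ has $k$ disjoint $U$–$Y$ paths.*

*Proof.* We may assume that $p\ge1$. Fix a spanning tournament $T$ of $G$. Let $Z$ consist of $t$ vertices of $V(G)\setminus(U\cup Y)$ with the smallest in-degrees in $T$.

**Lanes and intervals.** Apply Lemma 4 to the $U$–$(Y\cup Z)$ paths, with $\lambda>|V(G)|$. An optimal family then has $k+t$ paths, which we call *lanes*. Let $\alpha,\beta$ be the levels of a minimum cover. For an interior vertex $v$ of a lane, with predecessor $v^-$ and successor $v^+$, put
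$$J(v)=[\alpha(v^-),\ \beta(v^+)+1].$$
By (D3), any given integer lies in $J(v)$ for at most four vertices $v$ of each lane. Consecutive interior vertices of a lane have intersecting intervals.

Call a vertex *exposed* if it lies in $Y\cup Z$, or if it has in-degree less than $6k$ in $T-(Y\cup Z)$. By averaging in the subtournament they induce, there are fewer than $12k$ vertices of the second kind. Obtain $A_i'$ from $A_i$ by removing $Z$ and all predecessors on lanes of exposed vertices. This removes fewer than $15k$ vertices, so $|A_i'|>4k^2/t+5k$. A vertex of $A_i'$ that lies on a lane is interior to it.

**Choosing the vertices.** An index $i$ is *open* while $w_i$ is undefined. A vertex is *available* while it has been neither picked nor discarded.

First, as long as some open $i$ has an available vertex of $A_i'$ lying on no lane, pick that vertex as $w_i$. Then proceed in rounds of $t$ picks, where the last round may be shorter:

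- For each pick, consider all pairs $(i,v)$ with $i$ open and $v\in A_i'$ available. Take one for which the right end of $J(v)$ is smallest, and set $w_i=v$.
- After each round, let $\theta$ be the right end of the last interval picked. Discard every unpicked $v$ with $\theta\in J(v)$.

Before any pick, fewer than $k$ vertices have been picked and at most $4(k+t)k/t=4k^2/t+4k$ have been discarded. So every open index still has an available vertex, and the process defines all of $W=\{w_1,\dots,w_p\}$.

The right ends of successive picks never decrease. Hence the intervals picked in a round end at or before its $\theta$, and all intervals picked later begin after $\theta$. This has two consequences.

1. Vertices of $W$ that are consecutive on a lane belong to the same round.
2. If $v$ is picked in an earlier round than $u$, then $\alpha(u^-)>\beta(v^+)+1$. So $u^-\ne v^+$, and $v^+u^-$ is not an arc, by (D2). Thus $u^-v^+$ is an arc.

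**Finding the paths.** Suppose that $G-W$ does not have $k$ disjoint $U$–$Y$ paths. By Menger's theorem, $V(G)\setminus W$ has a partition $L\cup S\cup R$ with no arc from $L$ to $R$ and with
$$|S|<k,\qquad U\subseteq L\cup S,\qquad Y\subseteq S\cup R.$$

Call a lane *crossing* if it avoids $S$ and ends in $R$. Such a lane starts in $L$. So it has a subpath from $L$ to $R$ whose interior is nonempty and contained in $W$. By consequence 1, this interior belongs to a single round. By consequence 2, two such subpaths from different rounds would give an arc from $L$ to $R$. Hence there are at most $t$ crossing lanes.

At least $t+1$ lanes avoid $S$. So one of them ends in $L$, necessarily at some $z\in Z$. Every vertex of $R$ dominates $z$ in $T$, so $d_T^-(z)\ge|R|$.

On the other hand, some lane ending in $Y$ avoids $S$, and this lane is crossing. So $R$ contains the successor of a vertex of $W$. This successor is not exposed, so it has at least $6k$ in-neighbours outside $Y\cup Z$. They all lie in $R\cup S\cup W$, and $|S\cup W|<2k$. Hence $R_0=R\setminus(Y\cup Z)$ has more than $4k$ vertices.

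Some $v\in R_0$ therefore has at least $2k$ out-neighbours in $T[R_0]$. Then
$$d_T^-(v)\le |R|-2k+|S\cup W|<|R|\le d_T^-(z).$$
Since $v\notin U\cup Y\cup Z$, this contradicts the choice of $Z$. ∎

### 4.2 Completing the linkage

This part follows the method of Zhou, Bang-Jensen and Yan [9, Lemma 2.2 and Section 3], with a slightly sharper count.

Put $N=k$ if $t=k$, and $N=4k^2/t+20k$ otherwise. It suffices to treat a $(2k+t)$-connected semicomplete digraph $D$ with $\delta^+(D)\ge20k+N$. Given terminals, define $X,Y,H$ as in Section 3. The digraph $G=D-X$ is $(k+t)$-connected. Fix a spanning tournament $T$ of $G$, and let $U$ consist of $3k$ vertices of $H$ with the smallest out-degrees in $T$.

Call a vertex of $H\setminus U$ *high* if it has at most $k$ in-neighbours in $U$ in the digraph $D$, and *low* otherwise. Let $E$ be the set of indices $i$ for which $x_i$ has at least $N$ high out-neighbours.

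We can choose distinct high out-neighbours $w_i$ of $x_i$ for $i\in E$, forming a set $W$, so that $G-W$ has $k$ disjoint $U$–$Y$ paths. For $t<k$ this is Lemma 5. For $t=k$ a greedy choice works, since $G-W$ is then $k$-connected.

Choose such paths $Q_1,\dots,Q_k$ with minimum total length, where $Q_i$ goes from $q_i$ to $y_i$. Let $Q$ be their vertex set, and let $U'=U\setminus\{q_1,\dots,q_k\}$. Then $|U'|=2k$ and $U'\cap Q=\emptyset$.

Each $w_i$ has at least $k$ out-neighbours in $U'$. So for $i\in E$ we can choose distinct vertices $s_i\in U'$ with $w_i$ dominating $s_i$. For $i\notin E$, put $s_i=x_i$. Let
$$F=H\setminus\big(Q\cup W\cup\{s_i:i\in E\}\big).$$
A *link for $i$* is a path from $s_i$ to $q_i$ of length at most $3$ with interior in $F$. Disjoint links for all $i$, together with the $Q_i$ and the paths $x_iw_is_i$ for $i\in E$, give a linkage.

Take disjoint links for as many indices as possible and, subject to this, with minimum total length. Let $M$ be the set of their interior vertices. Suppose that some index $i$ has no link in this family.

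The vertex $s_i$ has a set $A_0$ of at least $15k$ out-neighbours in $H\setminus(U\cup W)$, each having an in-neighbour in $U'$. If $i\in E$, this holds because $s_i\in U'$ and $|X\cup Y\cup U\cup W|\le6k$. If $i\notin E$, take the low out-neighbours of $x_i$; there are at least $\delta^+(D)-5k-N$ of them.

Minimality of the paths $Q_j$ gives two facts, since a violation would allow a shortcut starting in $U'$:

- A vertex of $A_0\cap Q$ is the second vertex of its path.
- A vertex of $A_0\setminus Q$ has out-neighbours on each $Q_j$ only among the first three vertices.

Let $B$ be the set of in-neighbours of $q_i$ in $D$. No interior vertex $v$ of a chosen link of length $3$ lies in $A_0\cap B$, since that link could be replaced by the shorter link $s_ivq_i$. Hence each chosen link contributes at most $4$ to $|M\cap A_0|+2|M\cap B|$. So the set $A=A_0\setminus(Q\cup M)\subseteq F$ satisfies
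$$|A|\ge14k-|M\cap A_0|\ge10k+2|M\cap B|.$$
No vertex of $A$ dominates $q_i$, since otherwise we could add a link. Thus $A\subseteq N_T^+(q_i)$.

Choose $a\in A$ with at least $(|A|-1)/2$ in-neighbours in $T[A]$. These in-neighbours, and $a$ itself, lie in $N_T^+(q_i)\setminus N_T^+(a)$. By the choice of $U$, we have $d_T^+(a)\ge d_T^+(q_i)$. Therefore
$$|N_T^+(a)\setminus N_T^+(q_i)|\ge\frac{|A|+1}2>5k+|M\cap B|.$$
Every vertex in this set dominates $q_i$. At most $3k$ of them lie in $Q$, at most $2k$ lie in $W\cup\{s_j:j\in E\}$, and at most $|M\cap B|$ lie in $M$. So one of them, say $b$, lies in $F\setminus M$. Then $s_iabq_i$ is a further link, a contradiction. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

As in [11], half of the pairs are forced through a sequence of narrow layers, which leaves too few vertices for the other half.

Let $C_r$ be the tournament on $\mathbb Z_{2r+1}$ in which $j$ dominates $j+1,\dots,j+r$. It is $r$-connected: after deleting fewer than $r$ vertices, the remaining vertices in cyclic order form a directed cycle.

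Put $a=\lceil k/2\rceil$, $b=\lfloor k/2\rfloor$ and $m=\lfloor(b-4)/t\rfloor-1$. Then $m\ge3$. Take the following disjoint sets:

- $X_1=\{x_1,\dots,x_a\}$ and $Y_1=\{y_1,\dots,y_a\}$;
- $X_2=\{x_{a+1},\dots,x_k\}$ and $Y_2=\{y_{a+1},\dots,y_k\}$;
- layers $V_1,\dots,V_{m-1}$ of size $a+t$, and a layer $V_m$ of size $a+2t+3$;
- a sufficiently large set $V_0$, chosen so that $B=V_0\cup X_1\cup V_1$ has odd size.

Write $K=V_m\cup Y_1$ and $P=V_1\cup\dots\cup V_m\cup Y_1$. Define a tournament by these rules.

1. $B$ induces a copy of $C_{(|B|-1)/2}$, and $K$ induces a copy of $C_{a+t+1}$.
2. $V_j$ dominates $V_{j+1}$ for $1\le j<m$.
3. $X_1$ dominates $Y_1$, except that $y_i$ dominates $x_i$ for each $i\le a$.
4. $V_0\cup X_1$ dominates $X_2\cup Y_2$, which dominates $P$. Also, $Y_2$ dominates $X_2$.
5. All other arcs between different members of the sequence $B,V_2,\dots,V_{m-1},K$ go from the later member to the earlier one.

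Orient the remaining pairs arbitrarily.

**Out-degrees.** Vertices of $B$ have arbitrarily large out-degree. So do vertices of $P\setminus V_1$, which dominate $V_0$. Vertices of $X_2\cup Y_2$ have out-degree at least $|P|\ge(m+1)a$, which is the claimed bound.

**Connectivity.** Delete a set $F$ of fewer than $2k+t$ vertices. Then $B\setminus F$ induces a strongly connected tournament. Every remaining vertex can reach it, since $V_0$ is large and $|P|\ge4a+t>|F|$.

We check that every remaining vertex is reachable from $B\setminus F$. This follows from rule 4 unless $X_2\cup Y_2\subseteq F$. In that case at most $2a+t-1$ other vertices are deleted, and there are two possibilities.

- Suppose that $V_j\subseteq F$ for some $1\le j<m$. Then at most $a-1$ further vertices are deleted. So some arc of a perfect matching from $X_1$ to $Y_1$ survives, and $K\setminus F$ induces a strongly connected tournament. The head of the surviving arc dominates $V_1\cup\dots\cup V_{m-1}$. Hence every remaining vertex is reachable.
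- Otherwise, all remaining vertices of $V_1,\dots,V_m$ are reachable by rule 2. A vertex of $Y_1\setminus F$ has an in-neighbour in $X_1\setminus F$ unless at least $a-1$ vertices of $X_1$ are deleted. In that event, at most $a+t$ vertices of $K$ are deleted. So $K\setminus F$ induces a strongly connected tournament that meets $V_m$, and again every remaining vertex is reachable.

**No linkage.** In a linkage, all interior vertices lie in $V_0\cup\dots\cup V_m$, and no $x_iy_i$ is an arc. Within this union, an arc increases the layer index by at most one.

For $i\le a$, the path from $x_i$ enters the union in $V_0\cup V_1$ and leaves it from $V_m$. It therefore meets each of $V_1,\dots,V_m$. For $i>a$, the second vertex of the path from $x_i$ lies in $V_1\cup\dots\cup V_m$. So a linkage needs at least $ma+b$ vertices of these layers. But
$$|V_1\cup\dots\cup V_m|=ma+(m+1)t+3<ma+b.$$
Hence the tournament is not $k$-linked. ∎
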